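\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The range and the bijectivity of the\\
Conway-Miyamoto correspondences\\ in the Fischer series}
\author{Claude}
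\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lam and Yamauchi attached a descending series of commutant subalgebras of the
moonshine vertex operator algebra to the inductive structures of the Fischer
groups. We decide, for every member of this series, whether the Conway-Miyamoto
correspondence exists and whether it is bijective. It exists exactly for
$\Fi_{24}$, $\Fi_{23}$, $\Fi_{22}$, $\PSU_6(2)$ and $2^8{:}\PSU_4(2)$, the last
two cases being new. It is bijective for the first, third and fifth of these
groups and not for the other two.
\end{abstract}

\tableofcontents

\section{Introduction}

In a 3-transposition group, the transpositions commuting with a given
transposition $t$ generate, modulo $\la t\ra$, a smaller 3-transposition group.
Repeating this operation from the largest Fischer group, one obtains the series
\[
  \Fi_{24},\quad \Fi_{23},\quad \Fi_{22},\quad \Fi_{21}=\PSU_6(2),\quad
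  \Fi_{20}=2^8{:}\PSU_4(2),\quad\dots
\]
These groups act on commutant subalgebras of the moonshine vertex operator
algebra (VOA) $V^\natural$. A \emph{Conway-Miyamoto correspondence} asserts that
the centralizer of a transposition $t$ fixes exactly one Virasoro vector of a
prescribed central charge, and that the Miyamoto involution of this vector is
$t$. It is \emph{bijective} if no other Virasoro vector of that central charge
gives $t$ (see Definition \ref{df:CM}).

The model is the bijection between the 2A-involutions of the Monster and the
Ising vectors of $V^\natural$ \cite{C,Mi,Ho}. The Baby Monster has a bijective
correspondence as well \cite{HLY1}. For $\Fi_{24}$, H\"ohn, Lam and Yamauchi
\cite{HLY2} matched the transpositions with those $c=6/7$ Virasoro vectors which
are derived from 3A-algebras. Lam and Yamauchi \cite{LY} then introduced
commutants $W^{[0]}\supset W^{[1]}\supset\cdots$ with actions of the groups
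$G^{[0]}=\Fi_{23}$, $G^{[1]}=\Fi_{22},\dots$, and proved the correspondence for
$n=0,1$. They left $\Fi_{21}$ open, suspecting that the correspondences stop at
$\Fi_{22}$ \cite[Remark 5.16]{LY}. These papers do not decide bijectivity for any
of the Fischer groups.

Our main result, Theorem \ref{thm:main}, answers both questions for the whole
series.
\[
\begin{array}{c|cccccc}
  \text{group} & \Fi_{24} & \Fi_{23} & \Fi_{22} & \Fi_{21} & \Fi_{20}
    & G^{[n]},\ n\geq 4\\ \hline
  \text{central charge} & 6/7 & 25/28 & 11/12 & 14/15 & 52/55 & c_{n+5}\\
  \text{exists} & \text{\cite{HLY2}} & \text{\cite{LY}} & \text{\cite{LY}}
    & \text{yes} & \text{yes} & \text{no}\\
  \text{bijective} & \text{yes} & \text{no} & \text{yes} & \text{no} & \text{yes} & -
\end{array}
\]
We also find a bijection which holds uniformly. Say that a simple Virasoro vector
is of \emph{row type} on a VOA if only the highest weights $h_{1,s}$ occur there.
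For all five groups, the transpositions correspond bijectively to the Virasoro
vectors of row type of the indicated central charge. No reality condition is
imposed on these vectors. Theorem \ref{thm:row} classifies them in $W^{[n]}$ for
every $n$, apart from one configuration at $n=11$. That configuration is left
undecided and plays no part in the main theorem.

The method is as follows. For a tensor product of Virasoro VOAs in $V^\natural$,
the growth rates of the isotypic components define a probability measure whose
moments are multiplicities. The Cauchy-Schwarz inequality then ties a vector of
row type to its predecessor in a Virasoro frame, and a computation in weight four
produces an Ising vector from the two. The characterization of 3-dimensional
Griess algebras in \cite{LY2} starts from such an Ising vector, whereas here it has
to be found. Related uniqueness theorems for extensions of Virasoro VOAs appear in
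\cite{SY,GZ}. For the existence part, we show that the invariants of a basic set
form an explicit algebra of dimension 276 and compute inside it. This avoids the
decomposition of the Griess algebra of $W^{[2]}$, which was the obstacle in
\cite{LY}.

Section \ref{sec:2} collects the results that we quote. The probability measure is
constructed in Section \ref{sec:3} and the Ising vector in Section \ref{sec:4}.
Section \ref{sec:5} classifies the vectors of row type, and Section \ref{sec:6}
treats the invariants of the centralizers. The main theorem is proved in
Section \ref{sec:7}.

\paragraph{Notation and terminology.}
Throughout, $V=V^\natural$ is taken over $\C$, with conformal vector $\w$ and
invariant form $(\,\cdot\,|\,\cdot\,)$. A vector is \emph{real} if it lies in the
compact real form. The zero-mode of $x$ is $\oo(x)$, and $xy=x_{(1)}y$ is the
product of the Griess algebra $V_2$. A \emph{Virasoro vector} is a non-zero
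$e\in V_2$ with $ee=2e$; its central charge is $c(e)=2(e|e)=2(e|\w)$. It is
\emph{simple} if the subalgebra $\la e\ra$ that it generates is simple, as is
always the case for real $e$. An \emph{Ising vector} is a simple Virasoro vector
with $c=1/2$. Two vectors \emph{commute} if their vertex operators do.

\section{The inductive subalgebras}\label{sec:2}

\subsection{Virasoro vertex operator algebras}

Let $c_j=1-6/((j+2)(j+3))$. The VOA $L(c_j,0)$ is rational \cite{W}. Its irreducible
modules have \emph{labels} $(r,s)$ with $1\leq r\leq j+1$ and $1\leq s\leq j+2$,
where $(r,s)$ is identified with $(j+2-r,j+3-s)$, and highest weights
\begin{equation}\label{eq:h}
  h_{r,s}=\frac{(r-s)^2}{4}+\frac{r^2-1}{4(j+2)}-\frac{s^2-1}{4(j+3)}.
\end{equation}
The vacuum label is written $0$. The $S$-matrix is real and symmetric, $S^2=1$, and
$S_{0\nu}>0$. Put $\chi_\lambda(\nu)=S_{\lambda\nu}/S_{0\nu}$ and
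$[p]_M(\rho)=\sin(\pi p\rho/M)/\sin(\pi\rho/M)$. Then
\[
  \chi_{(r,s)}(\rho,\sigma)=(-1)^{(r+s)(\rho+\sigma)}\,[r]_{j+2}(\rho)\,[s]_{j+3}(\sigma).
\]
The functions $\chi_\lambda$ multiply according to the fusion rules, and
\begin{equation}\label{eq:sl2}
  [p]_M[p']_M=\sum_{p''}[p'']_M,
\end{equation}
where $p''$ runs from $|p-p'|+1$ to $\min(p+p'-1,\,2M-1-p-p')$ in steps of two.

For a simple $c=c_j$ Virasoro vector $e$, the Miyamoto involution $\tau_e$ \cite{Mi}
acts on the component with label $(\rho,\sigma)$ by $\chi_{(1,j+2)}(\rho,\sigma)$.
This is $(-1)^{\rho+1}$ for even $j$ and $(-1)^{\sigma+1}$ for odd $j$.

\begin{df}
A simple $c=c_j$ Virasoro vector $e$ of a VOA $W$ is of \emph{row type on $W$} if
every irreducible $\la e\ra$-submodule of $W$ has a label of the form $(1,s)$.
\end{df}

For even $j$ this is the same as being of $\sigma$-type, and $(-1)^{s+1}$ is the
involution $\sigma_e$. For odd $j$ the map $(-1)^{s+1}$ is $\tau_e$. In that case
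$\sigma$-type means that only labels $(r,1)$ occur, which forces $\tau_e=1$.

\subsection{The subalgebras $X^{[n]}$}\label{sec:2.2}

The facts in this subsection are recalled or proved in \cite[Sections 2--5]{LY}.
All Ising vectors of $V$ are real, and $x\mapsto\tau_x$ is injective on them. Two
Ising vectors $x,y$ commute if $(x|y)=0$. They form a \emph{2A-pair} if
$(x|y)=2^{-5}$. Then $x\circ y=\sigma_xy=x+y-4xy$ is an Ising vector forming
2A-pairs with $x$ and $y$, and $\tau_{x\circ y}=\tau_x\tau_y$. They form a
\emph{3A-pair} if $(x|y)=13\cdot2^{-10}$, and then $\tau_xy=\tau_yx$.

Fix a 3A-pair $a,b$ and put $c=\tau_ab$. The 3A-algebra $\la a,b\ra$ has a
4-dimensional Griess algebra, generated by $a$ and $b$. Its conformal vector is the
sum of the commuting Virasoro vectors
\[
  u=\tfrac{64}{135}(2a+2b+c-16ab),\qquad v=-\tfrac{5}{14}u+\tfrac{16}{21}(a+b+c)
\]
of central charges $c_3$ and $c_4$. Moreover, $\tau_u=1$ on $V$.

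Let $I=I^{[0]}$ be the set of Ising vectors forming 2A-pairs with both $a$ and $b$.
Two distinct elements of $I$ form a 2A-pair or a 3A-pair. Choose successively
$x^{n+1}\in I^{[n]}$, where
\[
  I^{[n]}=\{y\in I\mid (y|x^i)=2^{-5}\text{ for }1\leq i\leq n\},
\]
and set $X^{[n]}=\la a,b,x^1,\dots,x^n\ra$ and $W^{[n]}=\com_VX^{[n]}$. By
\cite[Theorem 4.17]{LY}, the vectors
\begin{equation}\label{eq:basis}
  u,\ a,\ b,\ c,\ x^i,\ a\circ x^i,\ b\circ x^i,\ c\circ x^i,\ x^i\circ x^j\ (i<j)
\end{equation}
form a basis of a subalgebra of $V_2$. For distinct indices, $x^i\circ x^j$ commutes
with $a$, $b$, $x^k$ and $x^k\circ x^l$, while
$(x^i\circ x^j)\circ(x^i\circ x^k)=x^j\circ x^k$. The conformal vector $\w^n$ of
$X^{[n]}$ lies in the span of \eqref{eq:basis}, and $c(\w^n)=n+4/5+6/(n+7)$. It is
the sum of the commuting real Virasoro vectors
\[
  e_3=u,\quad e_4=v,\quad e_{i+4}=\w^i-\w^{i-1}\ \ (1\leq i\leq n),\qquad c(e_j)=c_j.
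\]
The condition $x^{n+1}\notin X^{[n]}$ imposed in \cite{LY} is automatic: the formula
for $\w^n$ given there yields $(y|\w^n)=(n+4)/(8n+56)<(y|y)$ for $y\in I^{[n]}$.

For $y\in I^{[n]}$, let $f_y\in W^{[n]}$ be the vector $e_{n+5}$ obtained by choosing
$x^{n+1}=y$, and let $t_y=\tau_y|_{W^{[n]}}$. The group $G^{[n]}$ is generated by the
$t_y$, and its \emph{transpositions} are the non-trivial $t_y$. By
\cite[Theorem 4.19]{LY}, on $W^{[n]}$ we have
\begin{equation}\label{eq:ty}
  t_y=\tau_{f_y}\ \ (n\text{ even}),\qquad t_y=\sigma_{f_y}\ \ (n\text{ odd}),
\end{equation}
and on $V$ we have $\tau_{e_{n+4}}=\tau_{x^1}\cdots\tau_{x^n}$ for odd $n$.

We call $(e,f,z)=(e_{n+4},f_y,x^n\circ y)$ a \emph{standard triple of modulus}
$N=n+7$, where $x^0\circ y$ means $y$. The standard triples of modulus $N=6$ are
$(u,v,z)$ with $z\in\{a,b,c\}$. Put $h=1-2/N$ and $h'=1+2/N$. The proof of the same
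theorem gives
\begin{equation}\label{eq:triple}
  ez=hz+\frac{N-1}{4N}\,e-\frac{N+1}{4N}\,f,\qquad (e+f)z=2z.
\end{equation}
Equivalently, there is a non-zero vector $w$ such that
\begin{equation}\label{eq:w}
  z=\frac{N-1}{4(N+2)}\,e+\frac{N+1}{4(N-2)}\,f+w,\qquad ew=hw,\quad fw=h'w.
\end{equation}

\begin{prop}[{\cite[Propositions 4.1, 4.2 and Theorem 4.6]{LY2}}]\label{prop:LY2}
Let $N\geq4$. Suppose that commuting real Virasoro vectors $e,f$ of central charges
$c_{N-3},c_{N-2}$ and an Ising vector $z$ satisfy \eqref{eq:triple}. Then
$\tau_e\tau_f$ equals $\tau_z$ for odd $N$ and $1$ for even $N$. If $N\geq5$, then $z$
is the only $c=1/2$ Virasoro vector in the span of $e,f,z$.
\end{prop}

\subsection{The groups}\label{sec:2.3}

We use the following facts from \cite{As,ATLAS} and
\cite[Proposition 5.4, Lemma 5.6]{LY}.

The stabilizer of $a$ and $b$ in the Monster is $\Fi_{23}$, and its transpositions are
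the $\tau_x$ with $x\in I$. The set $\{x^1,\dots,x^n\}$ lies in a \emph{basic set}
$B\subset I$ of 23 elements, any two of which form a 2A-pair. In particular,
$I^{[n]}\neq\emptyset$ exactly for $n\leq22$. The subsets $P\subset B$ with
$\prod_{p\in P}\tau_p=1$ form the binary Golay code of length 23. The group
$E=\la\tau_p\mid p\in B\ra\cong2^{11}$ contains $23$, $253$ and $1771$ elements of the
classes 2A, 2B and 2C of $\Fi_{23}$. We have $W^{[0]}_2=\mathbf{1}+\mathbf{30888}$, and
the second character takes the values $3432$, $616$ and $168$ on these classes.

The stabilizer of $x^1$ and $x^2$ in $\Fi_{23}$ is $2^2.\PSU_6(2)$, with center
$\la\tau_{x^1},\tau_{x^2}\ra$, and it induces $G^{[2]}\cong\PSU_6(2)$ on $W^{[2]}$. The
set $I^{[2]}$ is the set of isotropic points of the unitary space $\F_4^6$. The
2A-pairs are the orthogonal pairs, and $\tau_y$ acts as the transvection with center
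$y$. The set $B\setminus\{x^1,x^2\}$ is a totally isotropic projective plane, on which
its stabilizer induces $\mathrm{PSL}_3(4)$. The stabilizer $2^{1+8}{:}\PSU_4(2)$ of the
point $x^3$ is generated by its transvections. It acts transitively on $I^{[3]}$, with
kernel of order two.

\section{Multiplicity spaces}\label{sec:3}

Let $R\subset V$ be generated by finitely many commuting simple Virasoro vectors with
central charges among the $c_j$. They need not be real. The labels, the $S$-matrix and
the functions $\chi_\lambda$ of the tensor product $R$ are products of those of its
factors. Let $\w_R$ be the conformal vector of $R$ and put $\xi=\w-\w_R$, which
commutes with $R$ \cite{FZ}. Decompose
\[
  V=\bigoplus_\lambda V[\lambda],\qquad V[\lambda]=R_\lambda\otimes M_\lambda,
\]
where $R_\lambda$ is irreducible of highest weight $h_\lambda$. The operator $\oo(\xi)$
is semisimple on $M_\lambda$, with eigenvalues in $-h_\lambda+\Z_{\geq0}$. Put
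$c'=24-c(\w_R)$ and
\[
  Z_\lambda(\tau)=\mathrm{tr}_{M_\lambda}\,q^{\oo(\xi)-c'/24},\qquad
  m_\lambda=\dim\ker_{M_\lambda}\oo(\xi).
\]
Thus $m_0=1$, and $m_\lambda=0$ unless $h_\lambda\in\Z$. The \emph{support} is the set of
labels with $V[\lambda]\neq0$.

The next proposition is modelled on the theory of branching functions of Kac and
Wakimoto \cite{KW}. See \cite{KM} for (1), and \cite{X,DRX} for positivity statements
such as (3). We give a direct proof because we assume neither that $R$ is real nor
anything about its commutant.

\begin{prop}\label{prop:measure}
(1) $Z_\lambda(-1/\tau)=\sum_\nu S_{\lambda\nu}Z_\nu(\tau)$, and $\oo(\xi)$ has no negative
eigenvalue.\\
(2) The limits $\mu(\lambda)=\lim_{t\to+0}\ch V[\lambda](it)/\ch V(it)$ define a
probability measure, and its expectation satisfies $\EE[\chi_\lambda]=m_\lambda$.\\
(3) $\mu(\lambda)>0$ for every $\lambda$ in the support.\\
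(4) If $\sum a_\lambda\chi_\lambda$ vanishes on the support, then $\sum a_\lambda Z_\lambda=0$.
\end{prop}

\pf
(1): The series $Z_\lambda$ converge because $\ch V=\sum\ch R_\lambda\cdot Z_\lambda$ and all
coefficients are non-negative. For $x\in R$, let $F_\lambda(x,\tau)$ be the trace function
of $x$ on $R_\lambda$. The trace function of $x$ on $V$ is
$\sum F_\lambda(x,\tau)Z_\lambda(\tau)$. Zhu's theorem \cite{Z}, applied to $R$ and to the
holomorphic VOA $V$, gives
\[
  \sum_\nu F_\nu(x,\tau)\Big(Z_\nu(\tau)-\sum_\lambda S_{\lambda\nu}Z_\lambda(-1/\tau)\Big)=0
  \qquad(x\in R).
\]
The Zhu algebra of $R$ is semisimple, so there are $x_\lambda\in R$ whose zero-modes act by
$\delta_{\lambda\nu}$ on the top level of $R_\nu$. The determinant of
$(F_\nu(x_\lambda,\tau))$ has leading coefficient $1$, and the transformation law follows.

As $t\to+0$ we have $\ch V(it)\sim e^{2\pi/t}$ and
$\ch R_\lambda(it)\sim S_{0\lambda}e^{\pi c(\w_R)/12t}$. Hence all $Z_\lambda(it)$ are
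$O(e^{\pi c'/12t})$. By the transformation law the same is true of all $Z_\lambda(i/t)$,
which excludes negative eigenvalues.

(2): By (1), $\mu(\lambda)=S_{0\lambda}\sum_\nu S_{\lambda\nu}m_\nu$. Now use $S^2=1$.

(3): The last formula gives $\mu(0)>0$. Let $\lambda\neq0$ be in the support, and let $k$
be the lowest weight of $V[\lambda]$. Distinct isotypic components are orthogonal, so the
form is non-degenerate on $V[\lambda]_k$. This space is killed by $L(1)$. Hence it contains
vectors $x,y$ with $x_{(2k-1)}y=\vac$, and the associativity formula reads
\[
  \mathrm{id}_V=\sum_{i=0}^{2k-1}(-1)^i\binom{2k-1}{i}
  \big(x_{(2k-1-i)}y_{(i-1)}+y_{(2k-2-i)}x_{(i)}\big).
\]
So the finitely many operators $x_{(i)}$ and $y_{(i-1)}$, $0\leq i<2k$, have zero common
kernel. By skew-symmetry they map the subalgebra $V[0]$ into its module $V[\lambda]$. Thus
$\ch V[0](it)/\ch V[\lambda](it)$ is bounded for $t\leq1$, and $\mu(\lambda)>0$.

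(4): By (1), $\sum_\lambda a_\lambda Z_\lambda(-1/\tau)
=\sum_\nu S_{0\nu}\big(\sum_\lambda a_\lambda\chi_\lambda(\nu)\big)Z_\nu(\tau)=0$.
\qed
\medskip

By the definition of $\mu$, the expectation of a function does not change when further
Virasoro vectors are adjoined to $R$. By (3), two real functions $\phi,\psi$ with
$\EE[(\phi-\psi)^2]\leq0$ agree on the whole support.

\section{Linked pairs}\label{sec:4}

Let $6\leq N\leq29$, and let $e,f$ be commuting simple Virasoro vectors of central charges
$c_{N-3},c_{N-2}$. We apply Section \ref{sec:3} to $R=\la e\ra\otimes\la f\ra$. Let $s$ be
the second index of the label of $e$ and $r$ the first index of the label of $f$. Put
\[
  \beta=\chi^e_{(1,3)}=1+2\cos(2\pi s/N),\qquad \alpha=\chi^f_{(3,1)}=1+2\cos(2\pi r/N).
\]
By \eqref{eq:h},
\begin{equation}\label{eq:wts}
  h^e_{1,3}=h,\quad h^f_{3,1}=h',\quad h^e_{1,5}=4-6/N,\quad h^f_{5,1}=4+6/N.
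\end{equation}
Set $T=\{w\in V_2\mid ew=hw,\ fw=h'w\}$. Since $V_1=0$, its elements are highest weight
vectors for $R$, so $\dim T=\EE[\alpha\beta]$. The form is non-degenerate on $T$.

\begin{df}
The pair $(e,f)$ is \emph{linked} if $\alpha=\beta$ on the support, that is, if
$r\in\{s,N-s\}$ for every label occurring in $V$.
\end{df}

\begin{lem}\label{lem:link}
If $N\geq7$, then $\EE[\alpha^2]=\EE[\beta^2]=1$, and $(e,f)$ is linked whenever $T\neq0$.
If $N=6$, then $(e,f)$ is linked whenever $\dim T\geq2$. In particular, the first two
members of a standard triple are linked.
\end{lem}

\pf
We have $\beta^2=1+\beta+\chi^e_{(1,5)}$, and similarly for $\alpha$. For $N\geq7$ the
weights \eqref{eq:wts} are not integers, so both second moments equal $1$. For $N=6$ the
last term is $\pm1$, so they are at most $2$. In both cases the hypothesis gives
$\EE[(\alpha-\beta)^2]\leq0$. For standard triples use \eqref{eq:w}; when $N=6$, the
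vectors $a$ and $b$ give independent elements of $T$.
\qed

\begin{prop}\label{prop:ising}
Let $(e,f)$ be linked, and assume $\tau_e=1$ if $N=6$. Then $\dim T=1$ for $N\geq7$ and
$\dim T=2$ for $N=6$. Let $e^\circ,f^\circ$ be the first two members of a standard triple of
modulus $N$, with corresponding space $T^\circ$. There is an isometric isomorphism of
subalgebras of $V_2$
\[
  \Phi:\C e^\circ\oplus\C f^\circ\oplus T^\circ\longrightarrow\C e\oplus\C f\oplus T,
  \qquad \Phi(e^\circ)=e,\quad\Phi(f^\circ)=f,
\]
and $\Phi(z^\circ)$ is an Ising vector for each standard triple $(e^\circ,f^\circ,z^\circ)$.
\end{prop}

\pf
\emph{Step 1: the dimension.}
On the support, $\alpha\beta=1+\beta+\chi^e_{(1,5)}$, and for $N=6$ the last term is
$\tau_e=1$. Apply Proposition \ref{prop:measure}(4) and compare the terms with integral
eigenvalues of $\oo(\xi)$. For $\lambda=((1,3),(3,1))$ we get $Z_\lambda=Z_0$ if $N\geq7$
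and $Z_\lambda=2Z_0$ if $N=6$. As $V_1=0$, this gives the dimension of $T$ and shows that
$\oo(\xi)$ has no eigenvalue $1$ on $M_\lambda$. Hence $T$ lies in the subVOA
$A=\ker\xi_{(0)}$, whose conformal vector is $e+f$.

\emph{Step 2: products of weight at most seven.}
For $w\in T$, let $P_w$ be the $R$-module generated by $w$, and let $w^\star\in T$ be the
$T$-component of $ww$. By the fusion rules, products of two elements of $P_w$ lie in
components of $A$ with labels $((1,s),(r,1))$, where $r,s\in\{1,3,5\}$. The fusion
multiplicities are one, so each component of the product is determined by its coefficient
on highest weight vectors (cf.~\cite{DMZ}).

By \eqref{eq:wts}, the highest weight is integral only in the following cases. For
$r=s=1,3,5$ it is $0,2,8$. For $N=6$ and $\{r,s\}=\{1,5\}$ it is $3$ or $5$. The components
of highest weight $3$ and $5$ do not contribute, since skew-symmetry puts $w_{(0)}w$ and
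$w_{(-2)}w$ in $L(-1)A$. The vacuum component of $A$ is $R$.

It follows that all products of weight at most $7$ lie in $R\oplus P_{w^\star}$. They are
expressed through $(w|w)$ and $w^\star$ by formulas which depend only on $N$. In particular,
$\C e\oplus\C f\oplus T$ is a subalgebra of $V_2$.

\emph{Step 3: there is a constant $\kappa_N$, depending only on $N$, such that}
\begin{equation}\label{eq:kappa}
  (w^\star|w^\star)=\kappa_N(w|w)^2\qquad(w\in T).
\end{equation}
The commutator $[w_{(3)},w_{(-1)}]=2\oo(ww)+(w|w)$ gives
\[
  (w_{(-1)}w\,|\,w_{(-1)}w)=2(w|w)^2+2(ww|ww).
\]
By Step 2, the components in $R$ contribute universal multiples of $(w|w)^2$ to both sides.
The component in $P_{w^\star}$ contributes $2(w^\star|w^\star)$ to the right side and
$C_N(w^\star|w^\star)$ to the left side, for a constant $C_N$. It suffices to show $C_N\neq2$.

This is the usual computation of a conformal block \cite{BPZ}. Take one Virasoro factor, of
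central charge $\gamma$, and a normalized intertwining operator among three modules of highest
weight $k$. The level one term in the product of the highest weight vectors has squared norm
$k/2$. The level two term has squared norm
\[
  b=\begin{pmatrix}2k&k(k+1)\end{pmatrix}
  \begin{pmatrix}4k+\gamma/2&6k\\6k&4k(2k+1)\end{pmatrix}^{-1}
  \begin{pmatrix}2k\\k(k+1)\end{pmatrix}.
\]
Our two factors have $\gamma=13-6t-6/t$ and $k=2t-1$ with $t=1\mp1/N$, and then
\[
  b=b(t)=t+\frac{t(t-1)(4t^2+4t-7)}{(2t+1)(4t-3)}.
\]
For $t>1$ we have $b(t)>t$. For $5/6\leq t<1$ we have $4t^2+4t-7\leq4t-3$, so
$b(t)\geq t-t(1-t)/(2t+1)\geq t-1/18$. Therefore
\[
  C_N=b(1-1/N)+b(1+1/N)+\frac{hh'}{4}\geq2-\frac1{18}+\frac29>2 .
\]

\emph{Step 4: the isomorphism.}
Steps 1--3 also apply to $(e^\circ,f^\circ)$. By Step 2 it is enough to find an isometry
$T^\circ\to T$ which commutes with $\star$.

Let $N\geq7$. For a unit vector $w$ of either space, \eqref{eq:kappa} gives
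$w^\star=\pm\sqrt{\kappa_N}\,w$. Replacing $w$ by $-w$ changes the sign, so the isometry exists.

Let $N=6$. For the real vector $w$ in \eqref{eq:w}, the relation $zz=2z$ gives
$w^\star=\frac58w$, so $\kappa_6\neq0$. Choose coordinates on $T$ with $(w|w)=XY$, and write
$w^\star=(q_1,q_2)$. Then $q_1q_2=\kappa_6X^2Y^2$, and invariance of the form gives
$\partial q_1/\partial X=\partial q_2/\partial Y$. Hence $(q_1,q_2)=(pY^2,p'X^2)$ with
$pp'=\kappa_6$. Rescaling $X$ and $Y$ inversely, we can make $p=1$. The same normal form holds
for $T^\circ$, and the isometry exists.

Finally, let $w^\circ$ be the $T^\circ$-component of $z^\circ$. From $z^\circ z^\circ=2z^\circ$ we get
$(w^\circ)^\star\in\C w^\circ$. By Step 2, the module isomorphism from
$\la e^\circ,f^\circ\ra\oplus P_{w^\circ}$ to $R\oplus P_{\Phi(w^\circ)}$ preserves all products of
weight at most $7$. The maximal ideal of the universal $c=1/2$ Virasoro VOA is generated by a
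vector of weight $6$. This vector vanishes for $z^\circ$, hence also for $\Phi(z^\circ)$. So
$\Phi(z^\circ)$ is simple.
\qed

\begin{cor}\label{cor:inj}
Let $0\leq n\leq22$.\\
(1) The vectors $f_y$, $y\in I^{[n]}$, are distinct and of row type on $W^{[n]}$.\\
(2) Suppose that $y\in I^{[n]}$ forms a 3A-pair with some element of $I^{[n]}$. If
$y'\in I^{[n]}$ and $t_{y'}=t_y$, then $y'=y$.
\end{cor}

\pf
(1): The pair $(e_{n+4},f_y)$ is linked and $e_{n+4}$ has the vacuum label on $W^{[n]}$, so $f_y$
is of row type. Since $\dim T=1$, Proposition \ref{prop:LY2} shows that the pair determines
$x^n\circ y$, and hence $y$.

(2): Let $y,p$ be a 3A-pair in $I^{[n]}$. Since $t_yf_p=f_{\tau_yp}$, (1) gives
$\tau_{y'}p=\tau_yp\neq p$. So $y',p$ is a 3A-pair too, and $\tau_py'=\tau_py$.
\qed
\medskip

For $n\leq3$ every $y$ satisfies the hypothesis of (2), so $y\mapsto t_y$ is a bijection onto the
transpositions. It also follows from (1) and Section \ref{sec:2.3} that
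$G^{[3]}\cong2^8{:}\PSU_4(2)$, and that its transpositions form one conjugacy class.

\section{Virasoro vectors of row type}\label{sec:5}

\begin{thm}\label{thm:row}
Let $0\leq n\leq22$. If $n=11$, assume $\tau_{x^1}\cdots\tau_{x^{11}}\neq1$. Then $y\mapsto f_y$ is a
bijection from $I^{[n]}$ onto the set of simple $c=c_{n+5}$ Virasoro vectors of row type on
$W^{[n]}$.
\end{thm}

\pf
Only surjectivity remains to be shown. Let $f$ be such a vector. Put $N=n+7$, $e=e_{N-3}$,
$R=\la e_3,\dots,e_{N-3}\ra$ and $\xi=\w-\w^n-f$, and define $\alpha,\beta$ as in
Section \ref{sec:4}. We apply Proposition \ref{prop:measure} to $R\otimes\la f\ra$. Write
$d_p=[p]_N(1)$, and $d_\lambda=\chi_\lambda(0)$ for a label $\lambda$ of $R$. The hypothesis says that
$\alpha=d_3$ at every point of the support whose $R$-label is $0$.

\emph{Step 1: there is a label $\lambda$ of $R$, with all indices odd, such that
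$\EE[\alpha\chi_\lambda]>0$.}
Let $\Gamma$ be the elementary abelian 2-group of simple current labels of $R$. An element
$J\in\Gamma$ acts on $V$ by the product of the corresponding $\tau_{e_j}$, that is, by
$\chi_J(\lambda)$ on the component with $R$-label $\lambda$. Let $1_J$ be the indicator function of
the $R$-label $J$. For every label $\nu$ of $f$, the relations
$m_{\lambda,\nu}=\EE[\chi_\lambda\chi_\nu]$ and $S^2=1$ give
\begin{equation}\label{eq:J}
  \sum_\lambda d_\lambda\,\chi_J(\lambda)\,m_{\lambda,\nu}=S_{00}^{-2}\,\EE[1_J\chi_\nu],
\end{equation}
where $S$ is the $S$-matrix of $R$.

Let $U=\ker\oo(\w-\w^n)$, the commutant of $W^{[n]}$. Let $K$ be the space of highest weight
vectors of weight $h'$ for $\la f\ra$ in $\ker\oo(\xi)$. It is a $U$-module. The operators $\oo(f)$
and $\oo(\xi)$ have no negative eigenvalues, so the multiplicities of $R_\lambda$ in $U$ and $K$ are
$m_{\lambda,0}$ and $m_{\lambda,(3,1)}$. By \eqref{eq:J} with $J=0$, the quantum dimension
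$\lim_{t\to+0}\ch K(it)/\ch U(it)$ equals $d_3<3$.

The VOA $U$ has a compact real form, so it is a simple self-dual extension of $R$. It is therefore
rational and $C_2$-cofinite \cite{HKL}. Its other irreducible modules have positive top weight,
since a vector of weight zero in an $R$-module is killed by $L(-1)$. By \cite{DJX}, every non-zero
$U$-module has quantum dimension at least $1$. So $K$ has at most two irreducible summands.

Let $\Gamma_0$ be the kernel of $\Gamma$ on $U$. At most two characters of $\Gamma_0$ occur in $K$. If
none of them were trivial, some $J\in\Gamma_0$ would act as $-1$ on $K$. Then \eqref{eq:J} would give
$\EE[1_J]=\EE[1_0]>0$ and $\EE[1_J\alpha]=-d_3\EE[1_J]$. This is impossible, because $\alpha\geq-1$ and
$d_3>2$.

Hence $K$ contains a $\Gamma$-eigenvector $x\neq0$ fixed by $\Gamma_0$. As $V$ is simple,
$Y(x',z)x''\neq0$ for all non-zero $x',x''$. So the characters of $\Gamma/\Gamma_0$ occurring in $U$ form
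a group, and by faithfulness all characters occur. Applying a suitable mode of $U$ to $x$, we get a
non-zero $\Gamma$-invariant vector of $K$. A label on which all $\tau_{e_j}$ are trivial can be written
with odd indices only. This proves the claim.

\emph{Step 2: reduction to two indices.}
The pairs $(e_j,e_{j+1})$ in $R$ are linked. For $6\leq M\leq N-1$, the second index of $e_{M-3}$ and the
first index of $e_{M-2}$ therefore agree on the support, up to $\rho\mapsto M-\rho$. For odd $p$, let
$[p]_M$ denote the resulting function on the support. For $M=5$ use the first index of $e_3$, and for
$M=N$ the second index of $e$. By \eqref{eq:sl2}, the function $\chi_\lambda$ of Step 1 is a sum of
monomials
\[
  \psi=\prod_{M=5}^N[p_M]_M\qquad(p_M\text{ odd}).
\]
Choose one with $\EE[\alpha\psi]>0$, and write $p=p_5\in\{1,3\}$ and $s=p_N$.

We have $\psi=\chi_{\lambda'}$, where $\lambda'$ assigns $(p_{j+2},1)$ to $e_j$ for $j<N-3$ and
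$(p_{N-1},s)$ to $e$. So $\EE[\alpha\psi]=m_{\lambda',(3,1)}\geq1$, and $\lambda'$ occurs in $V$. Linking
forces $p_M\in\{1,M-1\}$ for $6\leq M\leq N-1$, and then $[p_M]_M^2=1$. The weight $h_{\lambda'}+h'$ is an
integer, so \eqref{eq:h} gives
\begin{equation}\label{eq:cong}
  \frac{p^2-1}{5}\equiv\frac{s^2-9}{N}\pmod\Z .
\end{equation}

\emph{Step 3: $\EE[\psi^2]=1$.}
Expand $\psi^2=[p]_5^2[s]_N^2$ by \eqref{eq:sl2} into terms $[p']_5[s']_N$. The expectation of such a term
is the multiplicity in $U$ of a label which assigns $(1,s')$ to $e$. Take any $y^\circ\in I^{[n]}$. The
vector $f_{y^\circ}$ commutes with $U$, and $(e,f_{y^\circ})$ is linked. So this multiplicity vanishes
unless $s'\in\{1,N-1\}$. Integrality of the weight then forces $p'=1$.

The term $[N-1]_N$ occurs only for $s=N/2$. It is the sign function $\tau_e$, and its expectation is a
non-negative integer. So this expectation is zero unless $\tau_e=1$ on $V$.

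Suppose that $N=2s$ and $\tau_e=1$. Then $n$ is odd and $\tau_{x^1}\cdots\tau_{x^n}=1$. By \eqref{eq:cong},
$s$ divides $45$. Since $7\leq N\leq29$, we get $n=3$ or $n=11$. The Golay code has no word of weight
$3$, and the second case is excluded by hypothesis. Hence $\EE[\psi^2]=1$.

\emph{Step 4: $(e,f)$ is linked.}
By Lemma \ref{lem:link} and Steps 2 and 3, $\EE[(\alpha-\psi)^2]\leq0$. So $\alpha=\psi$ on the support, and
at the vacuum this reads $d_3=[p]_5(1)\,d_s$. Put $\phi=[3]_5(1)=(1+\sqrt5)/2$. We have $d_s=1$ or
$d_s\geq d_2$, while $\phi<d_3=d_2^2-1<\phi d_2$. Hence $p=1$ and $s\in\{3,N-3\}$.

It follows that $\alpha^2=\beta^2$ on the support, and
\[
  1\leq\EE[\alpha^3]=\EE[\alpha\beta^2]=\EE[\alpha]+\EE[\alpha\beta]+\EE[\alpha\chi^e_{(1,5)}]=\EE[\alpha\beta].
\]
Here the inequality holds because the vacuum occurs in the third fusion power of $(3,1)$. The last
equality holds because $1+2/N$ and $5-4/N$ are not integers. Thus $T\neq0$, and Lemma \ref{lem:link}
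applies.

\emph{Step 5: identification of $f$.}
Apply Proposition \ref{prop:ising} to the standard triple $(e,f_{y^\circ},z^\circ)$, and put
$z=\Phi(z^\circ)$. Then $z$ is an Ising vector, and $(e,f,z)$ satisfies \eqref{eq:triple} and
\eqref{eq:w}. Both $f$ and $T$ are orthogonal to $X^{[n]}_2\subset\ker\oo(f)$, and the same holds for the
standard triple. So $(z|x)=(z^\circ|x)$ for all $x\in X^{[n]}_2$.

For $n=0$ this says that $y=z$ lies in $I$. For $n\geq1$ it says that $z,x^n$ is a 2A-pair, and that $z$
commutes with each $x\in\{a,b,x^1,\dots,x^{n-1}\}$. Put $y=x^n\circ z$. For these $x$,
\[
  (y|x)=(x^n|x)+(z|x)-4(x^n|zx)=2^{-5}.
\]
Hence $y\in I^{[n]}$ and $z=x^n\circ y$. Finally, \eqref{eq:triple} determines $f$ from $e$ and $z$, so
$f=f_y$.
\qed

\begin{rem}
In the excluded configuration, $N=18$ and $d_9=2d_3$. This is the coincidence behind the $E_7$ modular
invariant of $\widehat{\mathfrak{sl}}_2$ at level 16 \cite{CIZ}. We make no claim about surjectivity in
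that case. Only $n\leq3$ is used below.
\end{rem}

A $c=6/7$ Virasoro vector $f$ of $\com_V\la u\ra$ is \emph{derived} if some 3A-pair has $u$ and $f$ as
its vectors $u$ and $v$. By \cite[Main Theorem 3]{HLY2}, $f\mapsto\sigma_f$ is a bijection from the derived
vectors onto the transpositions of $\Fi_{24}$.

\begin{thm}\label{thm:24}
Every simple $c=6/7$ Virasoro vector $f$ of $\sigma$-type on $\com_V\la u\ra$ is derived.
\end{thm}

\pf
Take $R=\la u\ra$ and $N=6$, so that $d_3=2$. We have $m_{(1,5),0}=\EE[\tau_u]=1$. Since $f$ is of row type,
\eqref{eq:J} with $J=0$ gives
\[
  \sum_\lambda d_\lambda m_{\lambda,(3,1)}=2\sum_\lambda d_\lambda m_{\lambda,0}\geq4.
\]
The only label with $h_\lambda+4/3\in\Z$ is $\lambda=(1,3)$, and it has $d_\lambda=2$. So $\dim T\geq2$, and
$(u,f)$ is linked. By Proposition \ref{prop:ising}, $\Phi(a)$ and $\Phi(b)$ form a 3A-pair, whose third
Ising vector is $\Phi(c)$. Its two Virasoro vectors are $\Phi(u)=u$ and $\Phi(v)=f$.
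\qed

\section{Invariants of the centralizers}\label{sec:6}

\subsection{Invariants of a basic set}

Fix a basic set $B$ containing $x^1,\dots,x^n$, and put $B_n=B\setminus\{x^1,\dots,x^n\}$.

\begin{lem}\label{lem:E}
The vectors $f_p$ and $p\circ p'$, for distinct $p,p'\in B_n$, form a basis of the space of
$E$-invariants of $W^{[n]}_2$. Its dimension is $\binom{24-n}{2}$.
\end{lem}

\pf
These vectors are $E$-invariant and lie in $W^{[n]}$. They are independent by \eqref{eq:basis} for
$X^{[23]}$, since $f_p$ is the only one which involves $a\circ p$. It remains to bound the dimension. For
$n=0$ it is
\[
  1+2^{-11}(30888+23\cdot3432+253\cdot616+1771\cdot168)=276.
\]
The space for $n+1$ lies in the kernel of $\oo(e_{n+5})$ on the space for $n$. There this operator has
$23-n$ independent eigenvectors with non-zero eigenvalues: $e_{n+5}$ itself, and the vectors $w$ of
\eqref{eq:w} for $z=x^{n+1}\circ p$, $p\in B_{n+1}$. The bound follows by induction.
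\qed
\medskip

Let $P\subset B_n$ have $l$ elements. The subVOA generated by the $p\circ p'$ with $p,p'\in P$ has the
conformal vector (cf.~\cite{DLMN})
\[
  s_P=\frac{4}{l+2}\sum_{\{p,p'\}\subset P}p\circ p',\qquad c(s_P)=\frac{l(l-1)}{l+2}.
\]
Let $\w^n+\Omega_P$ be the conformal vector of $\la X^{[n]},P\ra$. Let $\mathcal{G}_P$ be the span of the
$f_p$ and $p\circ p'$ with $p,p'\in P$. By Lemma \ref{lem:E}, it is the intersection of $W^{[n]}$ with the
algebra \eqref{eq:basis} for $\la X^{[n]},P\ra$. So it is a subalgebra containing $\Omega_P$ and $s_P$. The
symmetric group on $P$ acts on it through the involutions $\sigma_{p\circ p'}$.

Now let $y\in B_n\setminus P$ and $l\geq2$. The invariants of this symmetric group in
$\mathcal{G}_{P\cup\{y\}}$ have the basis $s_P$, $f_y$, $s_{P\cup\{y\}}-s_P$, $\Omega_P-s_P$. The last three
vectors span the commutant of $s_P$ in this algebra, which we denote by $\mathcal{A}$. The unit of
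$\mathcal{A}$ is $\eta/2$, where $\eta=\Omega_{P\cup\{y\}}-s_P$.

\begin{lem}\label{lem:A}
Let $(n,l)=(2,20)$ or $(3,3)$. Every Virasoro vector of $\mathcal{A}$ has positive central charge, and
$f_y$ is the only one with $c=c_{n+5}$.
\end{lem}

\pf
We have $c(\eta)=538/165$ or $92/35$, so $c(\eta)>2$. The Virasoro vectors
\[
  f_y,\qquad s_{P\cup\{y\}}-s_P,\qquad \Omega_{P\cup\{y\}}-\Omega_P
\]
of $\mathcal{A}$ have the distinct central charges $c_{n+5}$, $c_l$ and $c_{n+l+5}$. Their complements in
$\eta$ have $c>1$. We show that these six vectors and $\eta$ are all.

A Virasoro vector $x\neq\eta$ spans with $\eta$ a 2-dimensional subalgebra, whose Virasoro vectors are $x$,
$\eta-x$ and $\eta$. Such subalgebras are zeros of the binary cubic form $\eta\wedge r\wedge rr$ on
$\mathcal{A}/\C\eta$. So there are at most three of them, unless this form is zero.

Suppose that it is zero. Then $(rr|r')=0$ for all orthogonal real $r,r'$ in the plane $\eta^\perp$. The
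function $(rr|r)$ is thus constant on the unit circle, and being odd it vanishes. Hence $rr\in\C\eta$ for
all $r\in\eta^\perp$. Writing $f_y=k\eta+r$ with $0\neq r\in\eta^\perp$, we get $k=1/2$ from $f_yf_y=2f_y$.
Then $c(f_y)=c(\eta)/2>1$, a contradiction.
\qed

\begin{lem}\label{lem:B}
Let $Q\subset B_n$ be a 16-set with the structure of an affine plane of order $4$. For $1\leq i\leq5$, let
$\zeta_i$ be the sum of the $s_L$ over the lines $L$ of the $i$-th parallel class. Then the $\zeta_i$ span a
subalgebra $\mathcal{B}$, and every Virasoro vector of $\mathcal{B}$ has real central charge at least $16/3$.
\end{lem}

\pf
Each $\zeta_i$ is a Virasoro vector with $c=8$. Let $i\neq j$. A pair of points in direction $i$ meets six
pairs in direction $j$. A pair in any third direction is the third side of two of the triangles so
obtained. The product formula for 2A-pairs therefore gives
\[
  \zeta_i\zeta_j=\zeta_i+\zeta_j-\frac13\sum_{k\neq i,j}\zeta_k .
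\]
Let $x=\sum a_i\zeta_i$ with $a_i\in\C$, and put $A=\sum a_i$. Then $xx=2x$ is equivalent to
\[
  2a_i^2-(8A-6)a_i+A^2-\sum_ja_j^2=0\qquad(1\leq i\leq5).
\]
Summing over $i$ gives $\sum a_j^2=2A-A^2$. Hence $2a_i=4A-3\pm\sqrt\Delta$, where
$\Delta=((6A-5)^2+2)/3$. Summing again gives $15-18A=k\sqrt\Delta$ with $k$ odd and $|k|\leq5$. So
\[
  (6A-5)^2=\frac{2k^2}{27-k^2}\in\Big\{\frac1{13},\,1,\,25\Big\}.
\]
If $A=0$, then $|k|=5$, all $a_i$ are equal, and $x=0$. Otherwise $A\geq2/3$ and $c(x)=8A\geq16/3$.
\qed

\subsection{The cases $n=2$ and $n=3$}

\begin{prop}\label{prop:unique}
Let $n\in\{2,3\}$ and $y\in I^{[n]}$. Then $f_y$ is the only $c=c_{n+5}$ Virasoro vector of $W^{[n]}$ fixed by
the centralizer of $t_y$ in $G^{[n]}$.
\end{prop}

\pf
By Section \ref{sec:2.3} and Corollary \ref{cor:inj}, the centralizer is the image of the stabilizer $H$ of
$x^1,\dots,x^n,y$ in $\Fi_{23}$. In particular it fixes $f_y$. Choose $B$ to contain $y$, so that $E\subset H$.
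Let $\Pi$ be the projective plane $B\setminus\{x^1,x^2\}$.

We will place the $H$-invariants of $W^{[n]}_2$ in a direct sum of algebras $\mathcal{A}\oplus\mathcal{A}'$, where
every Virasoro vector of $\mathcal{A}'$ has real central charge greater than $1$. Central charges add over a
direct sum, so Lemma \ref{lem:A} then finishes the proof.

\emph{The case $n=2$.}
Let $P=\Pi\setminus\{y\}$. The stabilizer of $y$ in $\mathrm{PSL}_3(4)$ has two orbits on the points of $\Pi$
and three on the pairs of points. By Lemma \ref{lem:E}, the $H$-invariants lie in the 5-dimensional span of the
orbit sums. Let $\zeta$ be the sum of the $s_{L\setminus\{y\}}$ over the five lines $L$ through $y$. The span is
\[
  \mathcal{A}\oplus\C\zeta\oplus\C(s_P-\zeta),\qquad c(\zeta)=10,\quad c(s_P-\zeta)=80/11,
\]
as required.

\emph{The case $n=3$.}
Let $L=\{x^3,\dots,x^7\}$ be the line through $x^3$ and $x^4=y$. Put $P=\{x^5,x^6,x^7\}$ and
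$Q=\Pi\setminus L=\F_4^2$. The stabilizer of $x^3$ and $y$ in $\mathrm{PSL}_3(4)$ is generated by the translations of
$Q$ and by $\mathrm{diag}(\theta,\theta^2)$, where $\theta\in\F_4\setminus\F_2$. It is transitive on $P\times Q$.
Conjugating the second coordinate turns the diagonal element into a scalar. So the orbits on pairs in $Q$ are
the five directions of an affine plane of order $4$, and we form $\mathcal{B}$ from this plane.

There are $3$ orbits on the points of $B_3$ and $9$ on the pairs. The $H$-invariants thus lie in a
12-dimensional space $\mathcal{F}$. It contains the 10-dimensional direct sum of algebras
\[
  \mathcal{F}'=\mathcal{A}\oplus\C s_P\oplus\mathcal{B}\oplus\C(\w-\w^7-s_Q),
\]
where $c(s_P)=6/5$ and $c(\w-\w^7-s_Q)=256/105$. It also contains $Y_4$ and $Y_5+Y_6+Y_7$, where
$Y_j=\sum_{p\in Q}x^j\circ p$. By Lemma \ref{lem:B}, it is enough to show that the $H$-invariants lie in
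$\mathcal{F}'$.

Fix $q\in Q$ and an isotropic point $q'\in L^\perp$ outside $\Pi$. Then $q'$ forms a 3A-pair with every point of
$Q$. Some $g\in\la\tau_q,\tau_{q'}\ra\subset H$ maps $q$ to $q'$, and $g$ fixes $X^{[7]}$ pointwise. Hence the vectors
\[
  D_i=x^i\circ q-x^i\circ q'=(1-g)(x^i\circ q)\qquad(1\leq i\leq7)
\]
are orthogonal to $X^{[7]}$, to $\w$ and to all $H$-invariants. For $p,p'\in Q$, applying $\sigma_{x^i}$ gives
$(p\circ p'|D_i)=(p\circ p'|q-q')$, which does not depend on $i$. So $D_4-D_1$ and $D_5-D_1$ are orthogonal to
$\mathcal{F}'$.

For $i\neq j$ and $p\in Q$ we have $(x^j\circ p\,|\,x^i\circ q')=5\cdot2^{-10}$. This is the inner product computed at
the beginning of \cite[Section 4]{LY}, for the 3A-pair $p,q'$ and the 2A-pair $x^j,x^i$. Thus
\[
  (Y_i|D_i)=\frac14+\frac{15}{32}-\frac{16\cdot13}{2^{10}}=\frac{33}{64},\qquad
  (Y_j|D_i)=\frac1{32}-\frac{16\cdot5}{2^{10}}=-\frac3{64}\quad(j\neq i).
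\]
Consequently $(Y_j|D_i-D_1)=\frac9{16}\delta_{ij}$ for $4\leq i,j\leq7$. The vectors $D_4-D_1$ and $D_5-D_1$ therefore
define independent linear forms on $\mathcal{F}$. Their common kernel is $\mathcal{F}'$, and it contains the
$H$-invariants.
\qed

\subsection{The case $n\geq4$}

\begin{prop}\label{prop:fail}
Let $n\geq4$, and let $t_y$ be a transposition of $G^{[n]}$. Then its centralizer fixes at least two simple
$c=c_{n+5}$ Virasoro vectors of $W^{[n]}$.
\end{prop}

\pf
Let $L\subset\F_4^6$ be the totally isotropic subspace spanned by $x^3,\dots,x^n$. It has dimension $2$ or $3$. The
set $I^{[n]}$ consists of the isotropic points of $L^\perp$ other than the $x^i$. The transvections with these centers
generate a group $H\subset\mathrm{SU}_6(2)$ which fixes every vector of $L$. By Corollary \ref{cor:inj}(1), it suffices
to find two points of $I^{[n]}$ fixed by the centralizer.

Suppose that $y$ lies in $L$, and take a projective line of $L$ through $y$. The product of its five transvections is
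the identity, so the product of the five Miyamoto involutions lies in $\la\tau_{x^1},\tau_{x^2}\ra$. As $t_y\neq1$, the
line contains a second point of $I^{[n]}$. Both points are fixed by all of $H$.

Suppose that $y$ does not lie in $L$. Then $\dim L=2$, and $y$ has a 3A-partner in $L^\perp$. By
Corollary \ref{cor:inj}(2), the centralizer fixes the point $y$. The group $H$ acts on $L^\perp/L$ through
$\mathrm{SU}_2(2)\cong\mathrm{S}_3$. There the stabilizer of an isotropic point has order two, so it fixes the vectors of
that point. An element of $H$ fixing the point $y$ therefore fixes every vector of $L+y$. The 16 points of $L+y$ outside
$L$ all belong to $I^{[n]}$.
\qed

\section{Conway-Miyamoto correspondence}\label{sec:7}

\begin{df}[{\cite[Definition 5.1]{LY}}]\label{df:CM}
Let $W$ be a VOA and $D$ a class of involutions of $G\subset\aut(W)$. There is a \emph{Conway-Miyamoto
correspondence} between $D$ and the $c=c_j$ Virasoro vectors of $W$ if the following hold for each $t\in D$.\\
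(1) $C_G(t)$ fixes exactly one $c=c_j$ Virasoro vector $e_t$.\\
(2) $t=\sigma_{e_t}$ if $e_t$ is of $\sigma$-type on $W$, and $t=\tau_{e_t}$ otherwise.\\
The correspondence is \emph{bijective} if $e_t$ is the only simple $c=c_j$ Virasoro vector $e$ of $W$ with
$\sigma_e=t$ on $W$, respectively with $\tau_e=t$ on $W$.
\end{df}

The Golay code supplies an obstruction to bijectivity.

\begin{prop}\label{prop:nonbij}
Let $n\in\{0,2\}$ and $y\in I^{[n]}$. There is a simple $c=c_{n+5}$ Virasoro vector $\eta\neq f_y$ in $W^{[n]}$ such that
$\tau_\eta=\tau_y$ on $V$.
\end{prop}

\pf
Choose a basic set $B$ containing $x^1,\dots,x^n,y$. For distinct $p_1,p_2,\ldots\in B_n$, put
$s^m=s_{\{p_1,\dots,p_{m+1}\}}$ and $\eta^m=s^m-s^{m-1}$, with $s^0=0$. The $\eta^m$ are commuting real Virasoro vectors of
$W^{[n]}$ with $c(\eta^m)=c_m$. For $z=p_{m+1}\circ p_{m+2}$ we have
\begin{align*}
  \eta^mz&=\frac1{m+3}\sum_{i=1}^m(z+p_i\circ p_{m+1}-p_i\circ p_{m+2})\\
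  &=\frac{m+1}{m+3}\,z+\frac{m+2}{4(m+3)}\,\eta^m-\frac{m+4}{4(m+3)}\,\eta^{m+1},
\end{align*}
and $(\eta^m+\eta^{m+1})z=2z$. This is \eqref{eq:triple} with $N=m+3$. Starting from $\eta^1=p_1\circ p_2$,
Proposition \ref{prop:LY2} and induction give
\[
  \tau_{\eta^m}=\tau_{p_1}\tau_{p_2}\cdots\tau_{p_{m+1}}\qquad(m\text{ odd}).
\]

For $n=0$, choose a Golay codeword $\{p_1,\dots,p_6,y\}$ of weight seven, and take $\eta=\eta^5$. For $n=2$, choose a
codeword $\{p_1,\dots,p_7\}$ avoiding $x^1$, $x^2$ and $y$. One exists because each point lies in only 77 of the 253 words
of weight seven. Put $p_8=y$ and take $\eta=\eta^7$. In both cases $\tau_\eta=\tau_y$. Since $\eta$ is a combination of the
vectors $p\circ p'$, Lemma \ref{lem:E} shows that $\eta\neq f_y$.
\qed

\begin{thm}\label{thm:main}
Let $0\leq n\leq22$.\\
(1) For $n\leq3$, there is a Conway-Miyamoto correspondence between the transpositions of $G^{[n]}$ and the $c=c_{n+5}$
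Virasoro vectors of $W^{[n]}$. In particular it exists for $\PSU_6(2)$ with $c=14/15$ and for $2^8{:}\PSU_4(2)$ with
$c=52/55$. For $n\geq4$, it exists for no class of transpositions of $G^{[n]}$.\\
(2) The correspondence is bijective for $n=1,3$ and is not bijective for $n=0,2$. The correspondence for $\Fi_{24}$ on
$\com_V\la u\ra$ is bijective.\\
(3) For each of these five groups, the map sending $f$ to the involution $(-1)^{s+1}$ is a bijection from the simple
Virasoro vectors of row type of the given central charge onto the transpositions.
\end{thm}

\pf
(1): The cases $n=0,1$ are the main results of \cite{LY}. Let $n=2$ or $3$. The first condition of
Definition \ref{df:CM} is Proposition \ref{prop:unique}. The second is \eqref{eq:ty}; note that for $n=2$ the vector
$f_y$ is not of $\sigma$-type, because $\tau_{f_y}=t_y\neq1$. For $n\geq4$ the first condition fails by
Proposition \ref{prop:fail}.

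(3): For $0\leq n\leq3$, combine Theorem \ref{thm:row}, Corollary \ref{cor:inj}(2) and \eqref{eq:ty}. For $\Fi_{24}$, use
Theorem \ref{thm:24} and the bijection of \cite{HLY2} quoted before it.

(2): For $\Fi_{24}$ and for $n=1,3$, the central charge is $c_j$ with $j$ even. Row type and $\sigma$-type then coincide,
so (3) is the required bijectivity. For $n=0,2$, apply Proposition \ref{prop:nonbij}.
\qed

\end{document}
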